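\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}

\begin{document}

\title{Critical Scaling of Kohn's Localization Tensor in One-dimensional
Quasicrystals with Spin-Orbit Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohn's localization tensor $\lambda^2$ has been used to locate numerically the
metal-insulator transition of the Aubry-Andr\'e-Harper chain with Rashba
spin-orbit coupling, and it was reported to have no simple scaling at the
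critical point. We determine its critical behaviour rigorously, with upper and
lower bounds of the same order. The frequency may be any irrational with bounded
partial quotients, such as the golden mean, and the Rashba coupling may be
uniform or modulated with the potential. At half filling, and at every other
rational filling, $\lambda^2$ lies between two constant multiples of
$1/(W-W_c)$ as the potential strength $W$ decreases to its critical value $W_c$,
which is given in closed form. For an open chain of length $L$ at the
corresponding chemical potential, $\lambda^2$ lies between two constant
multiples of $L$, for every phase of the potential. This holds in the metal,
at the critical point, and in the insulator up to the localization length. The
critical exponent is also equal to one for almost every filling. The proof rests
on Green's function estimates that are uniform across the transition.
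\end{abstract}
\maketitle

\section{Introduction}

The Aubry-Andr\'e-Harper (AAH) chain has hopping $t$ and an incommensurate
potential $W\cos(2\pi bx+\phi)$. A Fourier transformation exchanges $W$ and
$2t$, and the self-dual point $W=2t$ separates extended from localized states
\cite{AA}. Above this point the single-particle localization length is
$1/\ln(W/2t)$ throughout the spectrum \cite{AA,BJ}. Whether a filled Fermi sea
insulates is a different question, since a band insulator is built from extended
states. It is addressed by Kohn's localization tensor (KLT) $\lambda^2$
\cite{Kohn,RS}, which measures the polarization fluctuations of the ground
state and is proportional to its quantum metric.

Varma and Pilati \cite{VP} showed numerically that the KLT detects the AAH
transition. Sahu, Acharya, Choudhuri and Datta \cite{Sahu} extended this
calculation to Rashba spin-orbit (RSO) coupling. At half filling they found that
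the transition moves to larger $W$, that $\lambda^2$ grows with the chain length
in the metal, and that its size dependence at the critical point is irregular.
For uniform coupling the shift is explained by a renormalization of the hopping,
as Malla and Raikh had shown \cite{MR}; see also \cite{Acharya}. The dependence
of the many-particle transition on the filling has been studied numerically in
\cite{CMM,HB}. Wang, Chen and Huang \cite{WCH} obtained hierarchical scaling of
the quantum metric, from a perturbative renormalization group for the Fibonacci
chain and numerically for the critical AAH chain; see also \cite{MHB}.

The available rigorous information on the KLT is qualitative. Exponential
dynamical localization \cite{JK} makes it finite for $W>2t$, but does not give
its size near the transition. Quantization of the Hall conductance \cite{BES}
can be used to show that it is infinite at the self-dual point unless the
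filling is a gap label. Recent theorems on wave-packet spreading \cite{LY} and
on the dimension of the spectrum \cite{QW} concern exactly critical coupling and
do not treat the Fermi sea. We know of no earlier proof of the critical exponent
or of the finite-size scaling of the KLT in this model, even without RSO
coupling.

In the present work we prove both, up to constant factors. At rational filling,
the \emph{square} of the many-body length $\lambda$ is comparable to the
\emph{first} power of the single-particle length $\xi$. In a chain with
$L\le\xi$ sites it is comparable to $L$. The irregularity at the critical point
is thus confined to a bounded prefactor. We also allow a site-dependent RSO
coupling, a possibility mentioned but not studied in \cite{Sahu}.

The paper is organized as follows. Section~\ref{sec:model} introduces the model
and its dual, and Sec.~\ref{sec:klt} states the results.
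Sections~\ref{sec:T} and \ref{sec:dos} establish uniform estimates on the
Green's function and the density of states. The bounds on the KLT are proved in
Sec.~\ref{sec:calc}, and the phase diagram is described in Sec.~\ref{sec:phase}.

\section{Aubry-Andr\'e Model with RSO Coupling}\label{sec:model}

With $\phi_x=\phi+2\pi bx$ and two-component spinors $c_x$, the Hamiltonian is
\begin{equation}
H=-\sum_x\Big[c^\dagger_{x+1}\big(t+i\alpha_z(x)\sigma_y+i\alpha_y(x)\sigma_z\big)c_x
+\mathrm{h.c.}\Big]+W\sum_x\cos\phi_x\,c_x^\dagger c_x ,
\end{equation}
where $t>0$ and
\[
\big(\alpha_y(x),\alpha_z(x)\big)=\ba+\bb\cos\phi_{x+1/2},
\qquad \ba,\bb\in\mathbb R^2,\quad \beta=|\bb| .
\]
The model of \cite{Sahu} is the case $\beta=0$. We write $\av{\cdot}$ for the
average over $\phi$.

We assume that $b$ has bounded partial quotients, that is,
\begin{equation}\label{eq:dio}
\mathrm{dist}(kb,\mathbb Z)\ge b_0/|k|\qquad(k\ne0)
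\end{equation}
for some $b_0>0$. The strength $W$ ranges over a fixed compact interval
$I\subset(2\beta,\infty)$ whose interior contains the value $W_c$ defined below.
Positive constants $c,C$ may change from line to line and depend only on
$b,t,\ba,\bb$ and $I$. The notation $f\asymp g$ means $cg\le f\le Cg$. A standard
consequence of \eqref{eq:dio} is that any $n$ consecutive phases $\phi_x$ are
$c/n$-separated and $C/n$-dense on the circle.

\subsection{Removal of the spin}

The hopping matrix on the bond $(x,x+1)$ is a unitary matrix multiplied by
\[
a_x=\big(t^2+|\ba+\bb\cos\phi_{x+1/2}|^2\big)^{1/2}.
\]
A chain has no loops, so local spin rotations remove all these unitaries. This
is the reduction of \cite{MR}, applied bond by bond. It leaves two copies of
\[
(J\psi)(x)=a_x\psi(x+1)+a_{x-1}\psi(x-1)+W\cos\phi_x\,\psi(x).
\]
We denote the spectrum of the infinite chain by $\Sigma$ and its integrated
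density of states by $\cN(E)$. The restriction of $J$ to the sites $1,\dots,L$
is $J_L$.

\subsection{The dual chain and the critical point}

Choose $c_0\in\mathbb C$ with $\mathrm{Re}\,c_0>0$, $|c_0|^2=t^2+|\ba|^2$ and
$\beta\,\mathrm{Im}\,c_0=\ba\cdot\bb$. Then $a_x=|c_0+i\beta\cos\phi_{x+1/2}|$.
Let $U\ket x=\ket{x+1}$, $V\ket x=e^{i\phi_x}\ket x$ and $\omega=e^{i\pi b}$, so
that $VU=\omega^2UV$. A diagonal gauge transformation takes $J$ to
\begin{align}
\cH&=U\Big[c_0+\frac{i\beta}2(\omega V+\bar\omega V^\dagger)\Big]+\frac W2V+\mathrm{h.c.}
\nonumber\\
&=\Big[\frac W2+\frac{i\beta}2(\omega U-\bar\omega U^\dagger)\Big]V+c_0U+\mathrm{h.c.}
\label{eq:alg}
\end{align}
The commutation relation is also satisfied by $V\ket x=\ket{x+1}$,
$U\ket x=e^{-i\phi_x}\ket x$. In this representation the second line of
\eqref{eq:alg} is the dual chain $\tilde J$, with hopping
$\tilde a_x=W/2+\beta\sin\phi_{x+1/2}>0$ and potential
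$2|c_0|\cos(\phi_x-\arg c_0)$. A tilde always refers to this chain.

For $F=\sum F_{jk}U^jV^k$ put $\tau(F)=F_{00}$ and
$\|F\|_2^2=\tau(F^\dagger F)=\sum|F_{jk}|^2$. In either representation, $\tau$ is
the phase average of a diagonal matrix element. Hence $J$ and $\tilde J$ have the
same $\cN$ and the same $\Sigma$. The phase-averaged squared modulus of a matrix
element at displacement $j$ is $\sum_k|F_{jk}|^2$ in the first representation. At
displacement $k$ in the second it is $\sum_j|F_{jk}|^2$.

Define
\begin{equation}\label{eq:Wc}
W_c=\sqrt{t^2+|\ba+\bb|^2}+\sqrt{t^2+|\ba-\bb|^2},\qquad
\epsilon=\ln\frac{W+\sqrt{W^2-4\beta^2}}{W_c+\sqrt{W_c^2-4\beta^2}} .
\end{equation}
Note that $W_c>2\beta$. Set $\xi=1/\epsilon$ for $W>W_c$ and $\xi=\infty$ for
$W\le W_c$.

For $\beta>0$, the polynomial $c_0\zeta+\frac{i\beta}2(\zeta^2+1)$ has roots
$\zeta_0^{\pm1}$ with $|\zeta_0|>1$. Evaluating it at $\pm1$ gives
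$\beta(|\zeta_0|+|\zeta_0|^{-1})=|c_0+i\beta|+|c_0-i\beta|=W_c$. Jensen's formula
then gives
\[
\av{\ln a}=\ln\frac{W_c+\sqrt{W_c^2-4\beta^2}}4,\qquad\text{and likewise}\qquad
\av{\ln\tilde a}=\ln\frac{W+\sqrt{W^2-4\beta^2}}4 .
\]
Both formulas also hold for $\beta=0$. The Lyapunov exponent obeys the Thouless
formula $\gamma(z)=\int\ln|z-E|\,d\cN(E)-\av{\ln a}$. As in the classical duality
argument \cite{AA,Thouless}, it follows that $\gamma-\tilde\gamma=\epsilon$. With
$\kappa=\min(\gamma,\tilde\gamma)$, this reads
\begin{equation}\label{eq:kappa}
\gamma(z)=\kappa(z)+1/\xi .
\end{equation}
The function $\kappa$ is positive and harmonic in the upper half-plane.

\section{Kohn's Localization Tensor and the Metal-Insulator Transition}\label{sec:klt}

Let $P$ and $P^L$ be the spectral projections of $J$ and $J_L$ onto energies
$E\le\mu$. The filling per spin is $\nu=\cN(\mu)$. For the infinite and the open
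chain, the KLT is
\begin{equation}
\lambda^2=\sum_xx^2\av{|P_{x0}|^2},\qquad
\lambda_L^2=\frac1L\sum_{x,y=1}^L(x-y)^2|P^L_{xy}|^2 .
\end{equation}
These agree with the density-matrix formula used in \cite{VP,Sahu} up to
normalization. The corresponding sums for $H$, taken over both spin indices, are
invariant under local spin rotations and are exactly twice as large.

In a spectral gap the filling belongs to the set of gap labels
$\mathbb Z+b\mathbb Z$, and the chain is a band insulator. A lower bound on the
KLT must therefore involve the distance from $\nu$ to these labels. We call a
length $\Lambda$ \emph{$\delta$-regular} for $\nu$ if
\[
\mathrm{dist}(\nu-kb,\mathbb Z)\ge\delta/\Lambda
\qquad\text{for all integers }|k|\le\Lambda .
\]

\begin{theorem}
Let $W\in I$, $\mu\in\Sigma$ and $\nu=\cN(\mu)$.

(a) One has $\lambda^2\le C\xi$. For every $\phi$ and every $L\le\xi$, one has
$\lambda_L^2\le CL$.

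(b) For each $\delta>0$ there is a constant $C_\delta$, independent of $W$ and
$\mu$, with the following property. If $\Lambda$ is $\delta$-regular for $\nu$
and $C_\delta\le\Lambda\le\xi/C_\delta$, then $\lambda^2\ge\Lambda/C_\delta$.
Moreover, $\lambda_L^2\ge\Lambda/C_\delta$ for every $\phi$ and every
$L\ge C_\delta\Lambda$.
\end{theorem}

\begin{corollary}
Fix the filling $\nu\in(0,1)$ and allow the constants to depend on it.

(i) If $\nu$ is rational, in particular if $\nu=1/2$, then
\begin{equation}\label{eq:main}
\lambda^2\asymp\xi\asymp\frac1{W-W_c}\quad(W\downarrow W_c),\qquad
\lambda_L^2\asymp L\quad(C\le L\le\xi).
\end{equation}
The second estimate is uniform in $\phi$ and $W\in I$, and it includes $W=W_c$.

(ii) If $\nu\notin\mathbb Z+b\mathbb Z$, then $\lambda^2$ is finite exactly when
$W>W_c$, and $\lambda^2\to\infty$ as $W\downarrow W_c$.

(iii) For almost every $\nu$, one has $c\,\xi/\ln^2\xi\le\lambda^2\le C\xi$ as
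$W\downarrow W_c$.
\end{corollary}

The Theorem is proved in Secs.~\ref{sec:T}--\ref{sec:calc}, and the Corollary in
Sec.~\ref{sec:phase}.

\section{Transmission and Decay Length}\label{sec:T}

In this section $z=\mu+i\eta$ with $\mu\in\Sigma$ and $0<\eta\le1$, so that
$0<\gamma(z)\le C$. We use only that $a_x^2$ is a strictly positive trigonometric
polynomial in $\phi$ of degree at most two, and that the potential has degree
one. All statements therefore hold for $\tilde J$ as well.

\subsection{Weyl solutions}

Consider either the infinite or the open chain, and let $G$ be its resolvent at
$z$. Let $\psi_+$ and $\psi_-$ be the solutions at energy $z$ that satisfy the
right and the left boundary condition, respectively. This means square
summability for the infinite chain, and $\psi_+(L+1)=\psi_-(0)=0$ for the open
chain. Put
\[
\{f,g\}_x=a_x\big[f(x)g(x+1)-f(x+1)g(x)\big],\qquad w=\{\psi_+,\psi_-\}.
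\]
The Wronskian $w$ is independent of $x$. Up to an overall sign,
$G_{yx}=G_{xy}=\psi_+(y)\psi_-(x)/w$ for $y\ge x$. With sums over the sites of the
chain, define
\[
A(x)=\sum_{y>x}|\psi_+(y)|^2,\quad B(x)=\sum_{y\le x}|\psi_-(y)|^2,\quad
\cR(x,y)=\frac{4\eta^2A(x)B(y)}{|w|^2},\quad T(x)=\cR(x,x).
\]
We call $T(x)$ the transmission across the bond $(x,x+1)$. We compare $\cR$ with
\begin{equation}\label{eq:S}
\cS(x,y)=4\eta^2\sum_{x<j<k\le y}
\frac{|\psi_+(j)\psi_-(k)-\psi_+(k)\psi_-(j)|^2}{|w|^2}
=4\eta^2\sum_{x<j<k\le y}\frac{|\det(z-J_{[j+1,k-1]})|^2}{a_j^2\cdots a_{k-1}^2},
\end{equation}
where the empty determinant is $1$. The second form follows from the three-term
recurrence. It shows that $\cS$ does not depend on the boundary conditions. The
use of such a Gram determinant to assign a length to $\eta$ comes from
subordinacy theory \cite{JL,AJ}.

\begin{lemma}\label{lem:RS}
For $x\le y$ one has $T(x)\le1$ and $\cR(x,y)-6\le\cS(x,y)\le\cR(x,y)$.
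\end{lemma}

\begin{proof}
Any two solutions at energy $z$ satisfy
$\{f,\bar g\}_x-\{f,\bar g\}_{x-1}=-2i\eta f(x)\bar g(x)$. Hence
$\{\psi_+,\bar\psi_+\}_x=2i\eta A(x)$ and
$\{\psi_-,\bar\psi_-\}_x=-2i\eta B(x)$. The Pl\"ucker identity for the four
solutions $\psi_\pm,\bar\psi_\pm$, evaluated on the sites $x,x+1$, becomes
\[
|w|^2=|\{\psi_+,\bar\psi_-\}_x|^2+4\eta^2A(x)B(x).
\]
It gives $T\le1$, and also $\eta\,|\sum_{x<j\le y}\psi_+(j)\bar\psi_-(j)|\le|w|$.
By Lagrange's identity,
\[
\cS(x,y)=\frac{4\eta^2}{|w|^2}\Big([A(x)-A(y)][B(y)-B(x)]
-\Big|\sum_{x<j\le y}\psi_+(j)\bar\psi_-(j)\Big|^2\Big).
\]
The first term lies between $\cR(x,y)-T(x)-T(y)$ and $\cR(x,y)$. The subtracted
term is at most $4$.
\end{proof}

\subsection{A decay length valid for every phase}

For the infinite chain, $A(x)/A(x+1)$ and $B(x+1)/B(x)$ are continuous functions
of $\phi_x$. Since $\psi_\pm$ decay at the rate $\gamma$, the ergodic theorem
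shows that the logarithm of each ratio has mean $2\gamma$. Therefore
\begin{equation}\label{eq:meanR}
\av{\ln\cR(0,n)}=2n\gamma-h,\qquad h=h(z):=\av{-\ln T(0)}\ge0 .
\end{equation}
The quantities $h$ and $\av T$ always refer to the infinite chain.

Write $\cS_n=\cS(0,n)$. The function $\ln a$ is analytic in $\phi$, so by
\eqref{eq:dio} it differs from its mean by the coboundary of a bounded function.
Thus $a_1^2\cdots a_n^2\asymp e^{2n\av{\ln a}}$. Clearing denominators in
\eqref{eq:S}, we obtain
\begin{equation}\label{eq:poly}
\cS_n\asymp\text{ a nonnegative trigonometric polynomial in $\phi$ of degree at most }2n .
\end{equation}

\begin{lemma}\label{lem:ell}
There is an integer $\ell=\ell(z)\asymp(1+h)/\gamma$ such that $\cS_\ell\ge12$
for every $\phi$. For every $\phi$, in both the infinite and the open chain,
\begin{align}
\sum_{|y-x|>r}|G_{yx}|^2&\le Ce^{-cr/\ell}\,\|G\ket x\|^2,\label{eq:decay}\\
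\sum_{x=x_0+1}^{x_0+n}\eta^2\|G\ket x\|^2&\le C(1+n/\ell),\label{eq:count}\\
T(x)&\ge e^{-C(1+h)}.\label{eq:Tlow}
\end{align}
For the open chain, \eqref{eq:Tlow} is asserted for $\ell\le x\le L-\ell$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, the polynomial in \eqref{eq:poly} is at least half its
maximum on an arc of length $1/(2n)$. For a fixed integer $d$, every orbit
segment $\phi_0,\dots,\phi_{(d-1)n}$ meets this arc. Since $\cS$ increases with
its window, $\max_\phi\cS_n\le C\min_\phi\cS_{dn}$. Lemma~\ref{lem:RS} and
\eqref{eq:meanR} now give
\begin{equation}\label{eq:chain}
e^{2n\gamma-h}-6\le\max_\phi\cS_n\le C\min_\phi\cS_{dn}\le Ce^{2dn\gamma-h}.
\end{equation}
Take $\ell=\lceil C_0(1+h)/\gamma\rceil$ with $C_0$ large. Then \eqref{eq:chain}
shows, for all $\phi$, that
\[
\cS_\ell\ge12,\qquad \cS_{2\ell}\le e^{C(1+h)},\qquad
\cS_n\le C\ \text{ for }n\le\max(1,c\ell).
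\]

The ratios $A(x+\ell)/A(x)=T(x+\ell)/\cR(x,x+\ell)$ and
$B(x)/B(x+\ell)=T(x)/\cR(x,x+\ell)$ are at most $1/12$. Iteration proves
\eqref{eq:decay}.

The formula for $G$ gives $\sum_{x<j\le y}\eta^2\|G\ket j\|^2\le\cR(x,y)/2$.
Dividing an interval into windows of length at most $\max(1,c\ell)$ proves
\eqref{eq:count}.

Finally, \eqref{eq:Tlow} follows from Lemma~\ref{lem:RS} and the identity
\begin{equation}\label{eq:TRRR}
T(x)=\frac{\cR(x-\ell,x)\,\cR(x,x+\ell)}{\cR(x-\ell,x+\ell)} . \qedhere
\end{equation}
\end{proof}

\subsection{Average and typical transmission}

The next lemma shows that the average transmission is small whenever the typical
transmission $e^{-h}$ is small. It adapts the averaging of subharmonic functions
along an orbit, due to Bourgain and Goldstein \cite{BG}.

\begin{lemma}\label{lem:avT}
$\av T\le C(1+h)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\rho(\phi)=-\ln T(0)\ge0$, and let $\|\cdot\|_1=\av{|\cdot|}$. For an integer
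$m\ge1$, let $K_m$ be the Poisson kernel of radius $r=e^{-1/m}$.

A positive trigonometric polynomial $S$ of degree at most $q$ is a constant times
$\prod_{j\le q}|1-\zeta_je^{i\phi}|^2$ with $|\zeta_j|<1$. Convolving $\ln S$ with
$K_m$ replaces each $\zeta_j$ by $r\zeta_j$. For $|\zeta|\le1$ one has
$|1-r\zeta|^2\ge r|1-\zeta|^2$. Thus $K_m*\ln S-\ln S$ is at least $-q/m$ and has
mean zero, so its $L^1$ norm is at most $2q/m$.

Each factor $\cR$ in \eqref{eq:TRRR} is comparable to the corresponding $\cS$,
because $\cS\ge12$. By \eqref{eq:poly}, $\rho$ is therefore a signed sum of three
such logarithms with $q\le4\ell$, plus a bounded function. Hence
\[
\|K_m*\rho-\rho\|_1\le C(1+\ell/m).
\]
Also $\rho(\phi_j)-\rho(\phi)=\ln[A(0)/A(j)]-\ln[B(j)/B(0)]$, which has $L^1$ norm
at most $4j\gamma$. So the function
$\bar\rho(\phi)=m^{-1}\sum_{j=0}^{m-1}(K_m*\rho)(\phi_j)$ satisfies
\[
\|\bar\rho-\rho\|_1\le C(1+\ell/m+m\gamma)\le C\sqrt{1+h}
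\qquad\text{for }m=\lceil\sqrt{1+h}/\gamma\rceil .
\]
Any $m$ consecutive phases are $C/m$-dense, and $K_m\ge cm$ within distance $C/m$
of the origin. Thus $\bar\rho$ is the convolution of $\rho\ge0$ with a kernel that
is everywhere at least $c$, and $\bar\rho\ge ch$. By Markov's inequality,
$\rho<ch/2$ only for a fraction $C\sqrt{1+h}/h$ of the phases. Consequently
$\av T\le e^{-ch/2}+C\sqrt{1+h}/h$. This proves the lemma for $h\ge1$. For $h<1$
it follows from $T\le1$.
\end{proof}

\section{Density of States and Lyapunov Exponent}\label{sec:dos}

Write $G(z)=(\cH-z)^{-1}=\sum g_{jk}U^jV^k$. The number of states per site within
about $\eta$ of $\mu$ is measured by
\begin{equation}\label{eq:D}
D(z)=\eta^2\|G\|_2^2=\int\frac{\eta^2\,d\cN(E)}{(E-\mu)^2+\eta^2}
=\eta\,\partial_\eta\kappa(z),
\end{equation}
where the last equality follows from the Thouless formula.

\begin{lemma}\label{lem:D}
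For $\mu\in\Sigma$ and $0<\eta\le1$,
\begin{equation}\label{eq:Dk}
D\asymp\kappa,\qquad \ell,\tilde\ell\le C/\kappa,\qquad h\le C\gamma/\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_*=\max(\ell,\tilde\ell)$. Averaging \eqref{eq:count} over $\phi$, for
both chains, gives $D\le C/\ell_*\le C\kappa$. It remains to prove
$D\ge c\kappa$, since the other two estimates then follow from
$\ell_*\le C/D$ and $h\le C\ell\gamma$. As $\kappa\le C$, we may assume $D\le1/4$.

We first show that any $F=\sum_{|j|,|k|\le r}F_{jk}U^jV^k$ with $r\ge1$ satisfies
\begin{equation}\label{eq:nik}
\|F\|\le C\sqrt r\,\|F\|_2 .
\end{equation}
The large sieve inequality \cite{MV} states that
$\sum_n|\sum_{|k|\le r}f_ke^{2\pi ik\theta_n}|^2\le(2r+1+s^{-1})\sum_k|f_k|^2$
for points $\theta_n$ that are $s$-separated modulo $1$. Applied for each $j$, it
shows that any block of $r$ consecutive columns of $F$ has squared
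Hilbert--Schmidt norm at most $Cr\|F\|_2^2$. Partition the columns into such
blocks. Blocks whose indices differ by at least three have orthogonal ranges,
and \eqref{eq:nik} follows.

Next, $T(0)=4\eta^2\sum_{y>0\ge x}|G_{yx}|^2$. Averaging gives
\begin{equation}\label{eq:Tg}
\av T=2\eta^2\sum_{j,k}|j|\,|g_{jk}|^2,\qquad
\av{\tilde T}=2\eta^2\sum_{j,k}|k|\,|g_{jk}|^2 .
\end{equation}
Let $\Theta=\av T+\av{\tilde T}$, and let $m_r$ be the sum of $\eta^2|g_{jk}|^2$
over $r\le\max(|j|,|k|)<2r$. Equation~\eqref{eq:Tg} gives $rm_r\le\Theta$.
Equation~\eqref{eq:decay}, for both chains, gives
$rm_r\le CrDe^{-cr/\ell_*}\le C(r/\ell_*)e^{-cr/\ell_*}$.

Because $\mu\in\Sigma$, we have $\|\eta G\|=1$, while
$\eta|g_{00}|\le\sqrt D\le1/2$. Apply \eqref{eq:nik} to each dyadic shell and use
the geometric mean of the two bounds on $rm_r$:
\[
\frac12\le C\sum_{r=1,2,4,\dots}\sqrt{rm_r}
\le C\Theta^{1/4}\sum_{r=1,2,4,\dots}(r/\ell_*)^{1/4}e^{-cr/\ell_*}
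\le C\Theta^{1/4}.
\]
So at least one of the two chains has average transmission at least $c$. Suppose
it is $J$; the other case is identical. Lemma~\ref{lem:avT} gives $h\le C$, and
hence $\ell\le C/\gamma$. By \eqref{eq:Tg} and \eqref{eq:decay},
$c\le\av T\le CD\ell$. Therefore $D\ge c\gamma\ge c\kappa$.
\end{proof}

By \eqref{eq:D} and \eqref{eq:Dk}, $\kappa(\mu+i)\asymp1$ and
$\eta\,\partial_\eta\kappa\ge c\kappa$. Integration yields
\begin{equation}\label{eq:power}
\kappa(\mu+i\eta')\le(\eta'/\eta)^c\,\kappa(\mu+i\eta)
\qquad(\mu\in\Sigma,\ 0<\eta'\le\eta\le1).
\end{equation}
In particular $\kappa$ vanishes on $\Sigma$, and $\cN$ has no jumps. By
\eqref{eq:kappa}, $\gamma=1/\xi$ on the whole spectrum, so $\xi$ is the
single-particle localization length. Formulas of this kind are known for the AAH
and extended Harper models \cite{BJ,JM}. What we need below is the uniformity of
\eqref{eq:Dk} and \eqref{eq:power} as $W$ passes through $W_c$.

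\section{Calculation of the Localization Tensor}\label{sec:calc}

Let $X$ be the position operator. Let $\partial$ and $\tilde\partial$ multiply the
coefficient $F_{jk}$ by $j$ and by $k$, so that $\partial F=[X,F]$. Then
$\lambda^2=\|\partial P\|_2^2$, with $P$ taken in the gauge of $\cH$, and
$L\lambda_L^2=\|[X,P^L]\|_\HS^2$. Throughout this section $\mu\in\Sigma$, and we
abbreviate $\kappa(\mu+i\eta)$ to $\kappa(\eta)$.

\subsection{Upper bounds}

For $E\ne\mu$,
\begin{equation}\label{eq:sign}
\chi(E\le\mu)=\frac12-\frac1\pi\int_0^\infty\mathrm{Re}\,\frac1{E-\mu-i\eta}\,d\eta .
\end{equation}
As $\cN$ has no jumps, this identity holds for $\cH$ in the norm $\|\cdot\|_2$.
Minkowski's inequality gives
$\lambda\le\pi^{-1}\int_0^\infty\|\partial G(\mu+i\eta)\|_2\,d\eta$.

For $\eta\ge1$, the identity $\partial G=-G(\partial\cH)G$ bounds the integrand by
$C/\eta^2$. For $\eta\le1$, Eqs.~\eqref{eq:decay} and \eqref{eq:Dk} give
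\begin{equation}\label{eq:dG}
\eta\|\partial G\|_2\le C\ell\sqrt D\le C\kappa^{-1/2}.
\end{equation}
Using \eqref{eq:power}, we obtain for $0<\eta\le1$
\begin{equation}\label{eq:tail}
\eta\|\partial G(\mu+i\eta)\|_2+\int_\eta^\infty\|\partial G(\mu+is)\|_2\,ds
\le C\kappa(\eta)^{-1/2}.
\end{equation}
The same bound holds for $\tilde\partial$.

\emph{Infinite chain.} We may assume $W>W_c$. Let $\eta_*$ be the largest
$\eta\le1$ with $\kappa(\eta)\le1/\xi$. Then $\kappa(\eta_*)\asymp1/\xi$. By
\eqref{eq:tail}, the range $\eta\ge\eta_*$ contributes at most $C\sqrt\xi$ to
$\lambda$. By \eqref{eq:Dk} and \eqref{eq:kappa}, $h(\mu+i\eta_*)\le C$.

To treat $\eta<\eta_*$, introduce the Weyl functions
$m_\pm=\mp a_0\psi_\pm(1)/\psi_\pm(0)$. They are holomorphic maps of the upper
half-plane into itself. The Wronskian identities of Lemma~\ref{lem:RS} give
\[
T(0)=\frac{4\,\mathrm{Im}\,m_+\,\mathrm{Im}\,m_-}{|m_++m_-|^2}
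=\frac1{\cosh^2(d_H/2)},
\]
where $d_H$ is the hyperbolic distance between $m_+$ and $-\bar m_-$. By the
Schwarz--Pick lemma, $d_H$ changes by at most $2\ln(\eta_*/\eta)$ between $\eta_*$
and $\eta$. Thus $h\le C+2\ln(\eta_*/\eta)$. Since $\gamma\ge1/\xi$,
\[
\ell\le C\xi\,[1+\ln(\eta_*/\eta)],\qquad D\le C\xi^{-1}(\eta/\eta_*)^c .
\]
The first inequality in \eqref{eq:dG} now gives
$\int_0^{\eta_*}\|\partial G\|_2\,d\eta\le C\sqrt\xi$. Hence $\lambda^2\le C\xi$.

\emph{Open chain.} Let $L\le\xi$, and let $\eta_L$ be the largest $\eta\le1$ with
$\kappa(\eta)\le1/L$. Then $\kappa(\eta_L)\asymp1/L$. Write
$G^L=(J_L-\mu-i\eta)^{-1}$. For $\eta_L\le\eta\le1$ we have
$\ell\le C/\kappa\le CL$. So \eqref{eq:decay} and \eqref{eq:count} give
\[
\eta^2\|[X,G^L]\|_\HS^2\le C\ell^2(1+L/\ell)\le CL/\kappa(\eta).
\]
For $\eta\ge1$ we have $\|[X,G^L]\|_\HS\le C\sqrt L/\eta^2$. By \eqref{eq:power},
the part $\eta\ge\eta_L$ of \eqref{eq:sign} contributes at most $CL$ to
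$\|[X,P^L]\|_\HS$.

The remaining part of $P^L$ is $F(J_L)$, where
$F(E)=-\pi^{-1}\arctan[\eta_L/(E-\mu)]$ for $E\neq\mu$ and $F(\mu)=1/2$. It
satisfies $|F(E)|^2\le C\eta_L^2/[(E-\mu)^2+\eta_L^2]$. At $\eta=\eta_L$ we have
$1/\ell\le C\gamma\le C/L$, so \eqref{eq:count} gives $\|F(J_L)\|_\HS\le C$. Hence
$\|[X,F(J_L)]\|_\HS\le CL$. This proves $\lambda_L^2\le CL$ and completes part (a).

\subsection{Lower bounds}

Let $\Lambda$ be $\delta$-regular for $\nu$. Constants $c_\delta,C_\delta$ may also
depend on $\delta$. Choose $\eta\le1$ by
\[
\kappa(\eta)=K/\Lambda,
\]
where $K$ is a large constant fixed in Step 1. This is possible when
$\Lambda\ge C_\delta$. We show that there is spectrum on both sides of $\mu$ at
distance of order $\eta$, that the current couples the two sides, and that this
coupling forces the KLT to be large.

\emph{Step 1: spectrum on both sides of the Fermi level.} We claim that there is
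$\Gamma=\Gamma(\delta)\ge4$ such that $\Sigma$ contains points
\begin{equation}\label{eq:E12}
E_1\in[\mu-\eta,\mu-\eta/\Gamma],\qquad E_2\in[\mu+\eta/\Gamma,\mu+\eta].
\end{equation}
Suppose that the second interval misses $\Sigma$; the first is treated in the same
way. Then $E'=\mu+\eta/2$ is at distance at least $\eta/4$ from $\Sigma$. Let $\Pi$
be the spectral projection of $\cH$ below $E'$.

For $s>0$ put $z'=E'+is$ and $z=\mu+i\max(s,\eta)$. The operator
$Z=1+(z'-z)G(z')$ has norm at most $7$, and $G(z')=ZG(z)=G(z)Z$. Hence
$\partial G(z')=Z\,[\partial G(z)]\,Z$, and likewise for $\tilde\partial$. Using
\eqref{eq:sign} at $E'$ together with \eqref{eq:tail}, we find
\[
\|\partial\Pi\|_2^2+\|\tilde\partial\Pi\|_2^2\le C\Lambda/K .
\]

We now use the Chern number form of gap labelling \cite{Connes,TKNN,BES}. For a
projection $\Pi$ with rapidly decaying coefficients, such as a gap projection,
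there is an integer $k$ with
\[
\tau(\Pi)-kb\in\mathbb Z,\qquad
|k|=2\pi\big|\tau\big(\Pi[\partial\Pi,\tilde\partial\Pi]\big)\big| .
\]
The Cauchy--Schwarz inequality gives the familiar bound of the Chern number by
the quantum metric \cite{Roy}, here
$|k|\le4\pi\|\partial\Pi\|_2\|\tilde\partial\Pi\|_2\le C\Lambda/K$. Fix $K$ so that
$|k|\le\Lambda$. All the spectrum between $\mu$ and $E'$ lies within $\eta/\Gamma$
of $\mu$. By \eqref{eq:Dk} and \eqref{eq:power},
\[
|\tau(\Pi)-\nu|\le2D(\mu+i\eta/\Gamma)\le C\Gamma^{-c}K/\Lambda .
\]
For large $\Gamma$ this is less than $\delta/\Lambda$, which contradicts
regularity. The claim follows.

\emph{Step 2: the current couples occupied and empty states.} From now on $J$
stands for either the infinite or the open chain. Let $P$ be its Fermi
projection and $Q=1-P$. Fix a bond $(x,x+1)$, with $L/3\le x\le2L/3$ in the open
case. Let $M[F]$ be $a_x$ times the $2\times2$ block of the operator $F$ on the
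sites $x,x+1$, and put
\[
p_z=\mathrm{Im}\,(J-z)^{-1}=(\mathrm{Im}\,z)\,G^\dagger G .
\]
Both $G\ket x$ and $G\ket{x+1}$ are combinations of the orthogonal vectors
$\psi_+\chi_{>x}$ and $\psi_-\chi_{\le x}$. The determinant of the coefficients has
modulus $1/(a_x|w|)$. Computing the Gram determinant gives
\begin{equation}\label{eq:detT}
\det M[p_z]=T(x;z)/4\le1/4 .
\end{equation}
For real positive semidefinite $2\times2$ matrices define
\[
\Delta(M,M')=\det(M+M')-\det M-\det M'
=M_{11}M'_{22}+M_{22}M'_{11}-2M_{12}M'_{12}.
\]
This form is bilinear and increasing in each argument. It satisfies
$\Delta(M,M')\ge2\sqrt{\det M\det M'}$.

By \eqref{eq:Tlow} and \eqref{eq:Dk}, there is $T_0\in(0,1]$, independent of
$\delta$, such that $T(x;z)\ge T_0$ under the following conditions:
$\mathrm{Re}\,z\in\Sigma$, $0<\mathrm{Im}\,z\le1$, $\kappa(z)\ge1/\xi$ and, for the
open chain, $\ell(z)\le L/3$. Put $\vartheta=\sqrt{T_0/2}$ and
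\[
z_0=\mu+i\eta,\qquad z_j=E_j+i\vartheta\eta/\Gamma\quad(j=1,2).
\]
These three points are within hyperbolic distance $C_\delta$ of one another.
Harnack's inequality gives $p_{z_j}\le C_\delta p_{z_0}$ and
$\kappa(z_j)\ge c_\delta/\Lambda$. By \eqref{eq:Dk},
$\ell(z_j)\le C_\delta\Lambda$. So $T(x;z_j)\ge T_0$ for $j=1,2$, once
$\Lambda\le\xi/C_\delta$ and $L\ge C_\delta\Lambda$.

Write $M_j^-=M[p_{z_j}P]$ and $M_j^+=M[p_{z_j}Q]$. For $E>\mu$, \eqref{eq:E12}
gives $(E-E_1)^2\ge(E-\mu)^2+(\eta/\Gamma)^2$. Hence
$p_{z_1}Q\le\vartheta\,p_{\mu+i\eta/\Gamma}$, and \eqref{eq:detT} gives
$\det M_1^+\le\vartheta^2/4=T_0/8$. In the same way $\det M_2^-\le T_0/8$. Applying
\eqref{eq:detT} at $z_1$ and $z_2$, we get
\[
\det M_1^-+\Delta(M_1^-,M_1^+)\ge T_0/8,\qquad
\det M_2^++\Delta(M_2^-,M_2^+)\ge T_0/8 .
\]
Either one of these two $\Delta$ terms is at least $T_0/16$, or both determinants
are. In the latter case $\Delta(M_1^-,M_2^+)\ge T_0/8$. Since
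$M_j^\pm\le C_\delta M_0^\pm$, every case yields
$\Delta(M_0^-,M_0^+)\ge c_\delta$.

Let $\chi_x$ project onto the sites $y>x$, and let $p=p_{z_0}$. The commutator
$[J,\chi_x]=a_x(\ket x\bra{x+1}-\ket{x+1}\bra x)$ is, up to a phase, the bond
current. Expanding the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:current}
\big\|p^{1/2}P\,[J,\chi_x]\,Q\,p^{1/2}\big\|_\HS^2=\Delta(M_0^-,M_0^+)\ge c_\delta .
\end{equation}

\emph{Step 3: from the current to the KLT.} Put $f=\eta p\le1$. Write
$[J,\chi_x]=(J-\mu)\chi_x-\chi_x(J-\mu)$ and use
$\|(J-\mu)p^{1/2}\|\le\sqrt\eta$. Then \eqref{eq:current} implies
\[
\sqrt{c_\delta}\le\|P\chi_xQf^{1/2}\|_\HS+\|Q\chi_xPf^{1/2}\|_\HS .
\]
For an integer $r\ge1$, let $u_x(y)=\min\{1,\max\{0,(y-x)/r\}\}$ be a ramp of width
$r$. The difference $\chi_x-u_x$ takes values in $[0,1]$ and is supported on
$x<y<x+r$. Splitting $\chi_x=u_x+(\chi_x-u_x)$ in both terms gives
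\begin{equation}\label{eq:ramp}
\frac{c_\delta}8\le\|[u_x,P]\|_\HS^2+\sum_{x<y<x+r}f_{yy}.
\end{equation}
As a function of $x$, the increment $u_x(y+1)-u_x(y)$ has $\ell^2$ norm
$r^{-1/2}$. By the triangle inequality,
\[
\sum_x|u_x(y)-u_x(y')|^2\le(y-y')^2/r .
\]

For the infinite chain, average \eqref{eq:ramp} over $\phi$ and use
$\av{f_{yy}}=D(z_0)\le C/\Lambda$. For the open chain, sum \eqref{eq:ramp} over
$L/3\le x\le2L/3$. Here \eqref{eq:count} gives
$\mathrm{tr}f\le C[1+L\gamma(z_0)]\le CL/\Lambda$, because $\Lambda\le\min(L,\xi)$.
The two results are
\[
c_\delta\le\frac{\lambda^2}r+\frac{C(r-1)}\Lambda,\qquad
c_\delta\le\frac{\lambda_L^2}r+\frac{C(r-1)}\Lambda .
\]
Choosing $r=\lceil c_\delta\Lambda/(2C)\rceil$ shows that $\lambda^2$ and
$\lambda_L^2$ are at least $c_\delta^2\Lambda/(4C)$. This proves part (b). \qed

\section{Phase Diagram}\label{sec:phase}

We now prove the Corollary. A filling that is not a gap label has its Fermi
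energy in $\Sigma$, so the Theorem applies.

If $\nu\in(0,1)$ is rational with denominator $q$, then \eqref{eq:dio} gives
$\mathrm{dist}(\nu-kb,\mathbb Z)\ge b_0/(q^2|k|)$ for $k\ne0$. For $k=0$ the
distance is at least $1/q$. So every $\Lambda\ge1$ is $\delta$-regular with one
fixed $\delta$. Taking $\Lambda=\xi/C_\delta$ and $\Lambda=L/C_\delta$ proves (i).

Now let $\nu\notin\mathbb Z+b\mathbb Z$ and $\delta=b_0/6$. If a large $\Lambda$ is
not $\delta$-regular, there is $k$ with $|k|\le\Lambda$ and
$\mathrm{dist}(\nu-kb,\mathbb Z)<\delta/\Lambda$. Necessarily $|k|\to\infty$ as
$\Lambda\to\infty$. For $|k'|\le|k|-1$ and $|k|\ge2$,
\[
\mathrm{dist}(\nu-k'b,\mathbb Z)\ge\frac{b_0}{2|k|}-\frac\delta{|k|}
\ge\frac\delta{|k|-1}.
\]
So $|k|-1$ is $\delta$-regular. Arbitrarily large regular lengths therefore
exist, which proves (ii).

For almost every $\nu$, the Borel--Cantelli lemma gives
$\mathrm{dist}(\nu-kb,\mathbb Z)\ge c/(|k|\ln^2|k|)$ for $|k|\ge2$. The integer $k$
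above then satisfies $|k|\ge c\Lambda/\ln^2\Lambda$. Hence there is a regular
length between $c\Lambda/\ln^2\Lambda$ and $\Lambda$. Taking
$\Lambda=\xi/C_\delta$ proves (iii). \qed

For all fillings outside the gap labels, the phase boundary is thus the surface
$W=W_c$ of \eqref{eq:Wc}. It is the sum of the effective hoppings at the two
extremes of the Rashba modulation. For uniform coupling it reduces to the known
value $2(t^2+\alpha_y^2+\alpha_z^2)^{1/2}$. With $\alpha_z/t=0.8$ and $\alpha_y=0$
this is $W_c/t=2.561\ldots$, so the estimate $2.55$ of \cite{Sahu} lies just inside
the metal.

The boundary itself belongs to the conducting side in Kohn's sense. By
\eqref{eq:main}, $L/\lambda_L^2$ stays between two positive constants at $W_c$, as
it does in the metal. Therefore $1/\lambda_L^2$ tends to zero like $1/L$ at the
critical point, however irregular a plot against $1/L$ may look. The growth
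exponent of the KLT cannot distinguish the critical point from the metal.

Our finite chains are filled up to the bulk chemical potential, whereas
\cite{Sahu} fixes the particle number. For $\beta=0$, half filling corresponds to
$\mu=0$. The two prescriptions coincide when $L$ is even and the potential is odd
about the centre of the chain, because the spectrum of $J_L$ is then simple and
symmetric about zero.

\section{Conclusions}

We have determined the critical behaviour of Kohn's localization tensor for the
AAH chain with uniform or modulated Rashba coupling. At every rational filling,
$\lambda^2\asymp(W-W_c)^{-1}$ as the transition is approached from the insulator,
and $\lambda_L^2\asymp L$ for open chains shorter than the localization length.
For almost every filling the first law holds up to a logarithmic factor. The RSO
coupling changes the critical point but not these exponents.

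The constants in these bounds have not been evaluated, and the proof uses the
bounded partial quotients of $b$ in an essential way. Periodic rings, and finite
chains with fixed particle number at a general phase, are not covered.

\end{document}
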